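\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}_{2n}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title{Derived blocks of cuspidal and bounded $\mathfrak{sp}_{2n}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

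\maketitle

\begin{abstract}
We show that the derived category of $\mathfrak{sp}_{2n}$-modules with
cohomology in a cuspidal block is equivalent to the derived category of
$(\C^n\oplus\so)$-modules with finite dimensional nilpotent cohomology, and
extend this to all infinite dimensional blocks of bounded generalized weight
modules. We also determine all extensions, with their products, between
arbitrary modules annihilated by the Joseph ideal or one of its translates.
\end{abstract}

\section{Introduction and description of the results}\label{s1}

We work over $\C$. Let $n\geq 2$, $\g=\mathfrak{sp}_{2n}$ and $U=U(\g)$.
Choose a Cartan subalgebra $\h$ and identify $\h^*$ with $\C^n$ so that the set
$\Delta$ of roots consists of the vectors $\pm\varepsilon_i\pm\varepsilon_j$
and $\pm2\varepsilon_i$. A $\g$-module is called
\begin{itemize}
\item a {\em generalized weight} module if it is the sum of the generalized
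eigenspaces of $\h$;
\item {\em bounded} if, in addition, the dimensions of these spaces are
bounded;
\item {\em cuspidal} if it is a generalized weight module with finite
dimensional generalized weight spaces on which all root vectors act
bijectively.
\end{itemize}
Put
\[
\Lambda:=\{\lambda\in(\tfrac12+\Z)^n:\lambda_1>\dots>\lambda_n>0\}.
\]
For $\lambda\in\Lambda$ let $\chi_\lambda$ be the central character of the
Verma module with highest weight $\lambda-\rho$, let $J_\lambda$ be the maximal
ideal of $U$ containing $\ker\chi_\lambda$, and let $\mathcal{M}_\lambda$ be
the category of all $\g$-modules annihilated by $J_\lambda$. For
$\lambda_0=(n-\frac12,\dots,\frac12)$ we get the Joseph ideal, and
$U/J_{\lambda_0}$ is the even part $A$ of the $n$-th Weyl algebra.

For $\xi\in\h^*/\Z\Delta$ let $\mathcal{B}_{\lambda,\xi}$ be the category of
bounded modules with generalized central character $\chi_\lambda$ and weights
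in $\xi$. Let $k(\xi)$ be the number of coordinates of $\xi$ which lie in
$\frac12+\Z$. By \cite{Mat,GS1}, objects of $\mathcal{B}_{\lambda,\xi}$ have
finite length and their simple subquotients belong to $\mathcal{M}_\lambda$.
These categories are precisely the blocks of bounded modules which contain an
infinite dimensional module, and the cuspidal blocks are those with $k(\xi)=0$.

The abelian structure of the blocks is well understood. Cuspidal modules with
semisimple action of $\h$ are completely reducible (\cite{BKLM}), and bounded
modules with semisimple action of $\h$ are described in \cite{GS1}. Mazorchuk
and Stroppel proved in \cite{MS} that each cuspidal block is equivalent to the
category of finite dimensional $\C[[t_1,\dots,t_n]]$-modules. For generalized
weight modules over Weyl algebras see \cite{BBF,GS2}. Finite dimensional modules
over the minimal nilpotent $W$-algebra of $\g$ are completely reducible
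(\cite[Corollary~7.1]{Pr}, see also \cite{Pe}), and this is related to cuspidal
modules in \cite{LL}. All these results concern homomorphisms and first
extensions. We determine the extensions of all degrees in the category of all
$\g$-modules, and the derived categories of the blocks.

Recall that $H^\bullet(\so)$ is an exterior algebra with generators in degrees
$3,7,\dots,4n-5$ and $2n-1$. Our first result needs no weight, cuspidality or
finiteness assumption.

\begin{theorem}\label{thm1}
Let $\lambda\in\Lambda$. Then $J_\lambda^2=J_\lambda$, and there is an
equivalence $\mathrm{G}:A\Mod\to\mathcal{M}_\lambda$ together with isomorphisms
of graded vector spaces
\[
\Ext^\bullet_{\g}(\mathrm{G}M,\mathrm{G}N)\cong
\Ext^\bullet_A(M,N)\otimes H^\bullet(\so),\qquad M,N\in A\Mod,
\]
which are compatible with Yoneda products.
\end{theorem}

For the blocks we prove more. Let $\Pi$ be the path algebra of the quiver
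$\bullet\rightleftarrows\bullet$ and set
$R_k:=\Pi^{\otimes k}\otimes\C[t_1,\dots,t_{n-k}]$. Call a finite dimensional
$R_k\otimes U(\so)$-module {\em nilpotent} if the ideal generated by the
arrows, the $t_i$ and $\so$ acts on it nilpotently (then $\so$ acts as zero).
Denote by $D^b_{\mathrm{nil}}(R_k\otimes U(\so))$ and $D^b_{\lambda,\xi}(\g)$
the full subcategories of the bounded derived categories of all modules which
consist of complexes with nilpotent cohomology and with cohomology in
$\mathcal{B}_{\lambda,\xi}$, respectively.

\begin{theorem}\label{thm2}
For all $\lambda\in\Lambda$ and $\xi\in\h^*/\Z\Delta$ there is an equivalence
of triangulated categories
\[
D^b_{\lambda,\xi}(\g)\cong D^b_{\mathrm{nil}}\big(R_{k(\xi)}\otimes U(\so)\big).
\]
It restricts to an equivalence between $\mathcal{B}_{\lambda,\xi}$ and the
category of finite dimensional nilpotent $R_{k(\xi)}$-modules.
\end{theorem}

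For a cuspidal block the algebra on the right is $U(\C^n\oplus\so)$, and the
second assertion is the main theorem of \cite{MS}. The idempotence of
$J_\lambda$ and the abelian equivalences can also be extracted from the papers
cited above. What is new is everything in degrees at least two. Note that $\so$
has the integral root system of $\lambda$ as its root system. This fits the
principle of \cite{So} that blocks of category $\mathcal{O}$ depend only on
integral Weyl groups, but we do not use that principle.

One would like to have a common generalization of the two theorems, identifying
complexes with cohomology in $\mathcal{M}_\lambda$ with complexes of
$A\otimes U(\so)$-modules. At the level of differential graded (dg) categories
this is impossible.

\begin{proposition}\label{prop3}
The dg algebra $\REnd_{\g}(A)$ is not quasi-isomorphic to its cohomology
algebra $A^{\op}\otimes H^\bullet(\so)$.
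\end{proposition}

We do not describe this non-formal dg algebra further.

Our main tool is an explicit cocycle of degree $2n-1$, which exists once a long
root vector is inverted. This localization goes back to \cite{Jo} and is
studied in \cite{Pr,Li}. In Section~\ref{s2} we reduce to $\lambda=\lambda_0$.
In Section~\ref{s3} we construct the cocycle and compute extensions over the
localized algebra. Theorem~\ref{thm1} is proved in Section~\ref{s4} and
Theorem~\ref{thm2} in Section~\ref{s5}. Section~\ref{s6} contains some
consequences and the proof of Proposition~\ref{prop3}.

\section{The even Weyl algebra}\label{s2}

Let $W$ be the Weyl algebra with generators $x_i,\partial_i$, $1\leq i\leq n$,
and let $V$ be the span of these generators. We realize $\g$ as the span of all
$uv+vu$ with $u,v\in V$. The elements $h_i:=x_i\partial_i+\frac12$ form the
basis of $\h$ dual to the $\varepsilon_i$. The algebra $W$ is strongly
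$\Z/2$-graded by parity, and its even part $A$ is generated by $\g$. Hence
$W\otimes_A-$ identifies $A$-modules with $\Z/2$-graded $W$-modules, and
$\Ext_A$ with the even part of $\Ext_W$. We use two known facts.
\begin{enumerate}[(A)]
\item\label{factA} The algebra $A$ is simple, has center $\C$, and has global
dimension $n$ (see \cite[Chapter~7]{MR}).
\item\label{factB} The Hochschild cohomology $\HH^j(A)$ is $\C$ for $j=0,2n$
and is zero otherwise (\cite{AFLS}). As $n\geq2$, it vanishes for
$1\leq j\leq n+1$.
\end{enumerate}

\begin{lemma}\label{lem4}
It suffices to prove Theorems~\ref{thm1} and \ref{thm2} for
$\lambda=\lambda_0$.
\end{lemma}

\begin{proof}
Let $L$ be the simple finite dimensional module with extremal weight
$\lambda-\lambda_0$. For any $\g$-module $M$ let $\mathrm{G}M$ be the
localization of $M\otimes L$ at the maximal ideal $\ker\chi_\lambda$ of the
center of $U$. Define $\mathrm{G}'$ similarly, using $L^*$ and
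$\chi_{\lambda_0}$. These functors are exact. On modules with generalized
central characters $\chi_{\lambda_0}$ and $\chi_\lambda$ they are the usual
translation functors. Since both weights are regular and dominant, they are
mutually inverse equivalences there (\cite[4.1]{BG}). They interchange
$\mathcal{M}_{\lambda_0}$ and $\mathcal{M}_\lambda$ (\cite[Kapitel~5]{Ja}), and
also $\mathcal{B}_{\lambda_0,\xi}$ and
$\mathcal{B}_{\lambda,\xi+\lambda-\lambda_0}$. The shift of $\xi$ does not
change $k(\xi)$.

The adjunction morphisms $\mathrm{Id}\to\mathrm{G}'\mathrm{G}$ and
$\mathrm{Id}\to\mathrm{G}\mathrm{G}'$ are defined on all modules, by
coevaluation followed by localization. They are therefore quasi-isomorphisms on
complexes whose cohomology has the respective generalized central character. So
$\mathrm{G}$ preserves $\Ext^\bullet_\g$, $\REnd_\g$ and the derived categories
in question. Finally, $J_\lambda^2=J_\lambda$ if and only if
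$\mathcal{M}_\lambda$ is closed under extensions, and $\mathrm{G}$ preserves
this property.
\end{proof}

From now on $\lambda=\lambda_0$. Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the
decomposition into eigenspaces of $\mathrm{ad}\,h_1$. If $V'$ is the span of
the $x_j,\partial_j$ with $j\geq2$, and $e:=x_1^2$, then
\[
\g_2=\C e,\quad \g_1=x_1V',\quad \g_0=\C h_1\oplus\fk,\quad
\g_{-1}=\partial_1V',\quad \g_{-2}=\C\partial_1^2,
\]
where $\fk=\mathfrak{sp}(V')$. Set $\fn:=\g_1\oplus\g_2$,
$\fr:=\C h_1\oplus\fn$ and $\fp:=\fk\ltimes\fr$. As $\mathrm{ad}\,e$ is locally
nilpotent, the powers of $e$ form an Ore set in $U$, $U(\fr)$ and $A$. Put
$A':=A[e^{-1}]$. This is the even part of $W[x_1^{-1}]$, so it has a basis
\[
x_1^a\,x_2^{b_2}\cdots x_n^{b_n}\,\partial_2^{c_2}\cdots\partial_n^{c_n}\,h_1^m,
\qquad a\in\Z,\quad a+\textstyle\sum_j(b_j+c_j)\in2\Z.
\]
Comparison with a PBW basis shows that the natural map is an isomorphism
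\begin{equation}\label{eq1}
U(\fr)[e^{-1}]\cong A'.
\end{equation}

\section{The cocycle $y$}\label{s3}

For a $\g$-module $X$ write $C(X):=\bigwedge\g^*\otimes X$ for the
Chevalley--Eilenberg complex. The complex $C(\Hom_\C(M,N))$ computes
$\Ext^\bullet_\g(M,N)$, and the dg algebra $C(\End_\C(M))$ is a model for
$\REnd_\g(M)$. We also consider the dg algebra $C(A')$, in which $\g$ acts on
$A'$ by commutators. In all other places $A'$ is a $\g$-module via left
multiplication.

For $1\leq i\leq n-1$ let $z_i\in\bigwedge^{4i-1}\g^*$ be the antisymmetrization
of the form $\mathrm{tr}_V(Z_1\cdots Z_{4i-1})$. The $z_i$ are invariant, hence
closed, and they are graded central in $C(A')$. The same formulae on $V'$ give
free generators of the exterior algebra $H^\bullet(\fk)$ (see \cite{GHV}). The
flag $\C x_1\subset\C x_1\oplus V'\subset V$ is $\fp$-stable and its outer
quotients are one-dimensional. Hence $z_i|_\fp$ is the pull-back of the $i$-th
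generator along $\fp\to\fk$.

Let $\theta\in\g^*$ vanish on $\g_{-1}\oplus\fp$ and satisfy
$\theta(\partial_1^2)=1$. Both $\theta$ and $e$ are annihilated by
$\fk\oplus\fn$ and have $h_1$-weight $2$. Therefore
\[
\gamma:=\theta\otimes e^{-1}
\]
belongs to the dg subalgebra
$\big(\bigwedge\fp^\perp\otimes A'\big)^\fp\subset C(A')$ of cochains relative
to $\fp$. So do
\[
\gamma_{2i}:=(d\gamma)^i\qquad\text{and}\qquad\gamma_{2i+1}:=\gamma(d\gamma)^i.
\]
As $\dim\fp^\perp=2n-1$, we have $\gamma_{2n}=0$. Modulo $\theta$, the form
$d\theta$ is a $\fk$-invariant symplectic form
$\omega\in\bigwedge^2\g_{-1}^*$. This gives
\begin{equation}\label{eq2}
\gamma_{2i}\equiv\omega^i\otimes e^{-i}\pmod{\theta},\qquad
\gamma_{2i+1}=\theta\,\omega^i\otimes e^{-i-1}.
\end{equation}
Define
\[
y:=\gamma_{2n-1}=\theta\,\omega^{n-1}\otimes e^{-n}.
\]
Then $dy=\gamma_{2n}=0$ and $y^2=0$. Let $B$ be the exterior algebra on
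$z_1,\dots,z_{n-1},y$ with zero differential, and let $B_0$ be the subalgebra
generated by the $z_i$. We have obtained a homomorphism of dg algebras
$B\to C(A')$. Comparing degrees, we see that $B\cong H^\bullet(\so)$.

\begin{proposition}\label{prop5}
Let $N$ be an $A'$-module. For $v\in N$ define $\varphi_v:A'\to N$ by
$\varphi_v(a)=av$. Then the map
\[
B\otimes N\to\Ext^\bullet_\g(A',N),\qquad b\otimes v\mapsto[b\,\varphi_v],
\]
is bijective.
\end{proposition}

Here $C(A')$ acts on $C(X)$, where $X:=\Hom_\C(A',N)$, via the action of $A'$
on $N$. We start with a lemma.

\begin{lemma}\label{lem6}
Let $Y$ be a finite dimensional $\fp$-module on which $\fn$ acts as zero and
$h_1$ as a scalar. Then $H^q(\fr,Y\otimes X)=0$ for $q>0$. Evaluation at
$1\in A'$ is an isomorphism of $\fk$-modules $(Y\otimes X)^\fr\to Y\otimes N$,
where $\fk$ acts on the target through $Y$ only.
\end{lemma}

\begin{proof}
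We have $Y\otimes X=\Hom_\C(Y^*\otimes A',N)$. As an $\fr$-module,
$Y^*\otimes A'$ is a sum of copies of $A'$ twisted by a character of $\fr/\fn$.
Such a twist comes from an automorphism of $U(\fr)[e^{-1}]$. By \eqref{eq1},
$Y^*\otimes A'$ is thus a free $U(\fr)[e^{-1}]$-module on $Y^*\otimes1$.
Extensions between modules over an Ore localization can be computed over either
of the two algebras. This proves everything except $\fk$-equivariance.

For $u,v\in V'$ we have $uv=e^{-1}(x_1u)(x_1v)$. So the image of any $Z\in\fk$
in $A'$ lies in the subalgebra generated by $\fn$ and $e^{-1}$. That subalgebra
acts on $Y^*\otimes A'$ through the second factor only. Hence an $\fr$-linear
map $\varphi$ satisfies $\varphi(f\otimes Z)=Z\varphi(f\otimes1)$ for
$f\in Y^*$. It follows that $(Z\varphi)(f\otimes1)=-\varphi(Zf\otimes1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop5}]
Fix $0\leq j\leq2n-1$ and put $Y:=\bigwedge^j\fp^\perp$. There is an exact
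sequence of $\fp$-modules $0\to Y'\to Y\to Y''\to0$ with
$Y'=\theta\wedge\bigwedge^{j-1}\g_{-1}^*$ and $Y''=\bigwedge^j\g_{-1}^*$.
Lemma~\ref{lem6} applies to $Y'$ and $Y''$. Therefore $H^q(\fr,Y\otimes X)=0$
for $q>0$, and we have an exact sequence of locally finite $\fk$-modules
\[
0\to Y'\otimes N\to(Y\otimes X)^\fr\to Y''\otimes N\to0.
\]
The spectral sequence for the ideal $\fr\subset\fp$ and the semisimplicity of
$\fk$ now give
\[
H^\bullet(\fp,Y\otimes X)=H^\bullet(\fk)\otimes(Y\otimes X)^\fp.
\]
The $\fk$-invariants in $\bigwedge\g_{-1}^*$ are spanned by
$1,\omega,\dots,\omega^{n-1}$. So for $j=2i$ we have $(Y')^\fk=0$ and
$(Y'')^\fk=\C\omega^i$, while for $j=2i+1$ we have
$(Y')^\fk=\C\theta\omega^i$ and $(Y'')^\fk=0$. Since $e$ is bijective on $N$,
formulae \eqref{eq2} show that $v\mapsto\gamma_j\varphi_v$ is a bijection
$N\to(Y\otimes X)^\fp$. Consequently, the map
\begin{equation}\label{eq3}
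B_0\otimes N\to H^\bullet\big(\fp,\textstyle\bigwedge^j\fp^\perp\otimes X\big),
\qquad z\otimes v\mapsto[z|_\fp\cdot\gamma_j\varphi_v],
\end{equation}
is bijective.

Let $\Omega\subset C(A')$ be the span of $\gamma_0,\dots,\gamma_{2n-1}$. It is
a subcomplex with $d\gamma_{2i+1}=\gamma_{2i+2}$ and $d\gamma_{2i}=0$, so its
cohomology has the basis $1,y$. Consider the chain map
\[
B_0\otimes\Omega\otimes N\to C(X),\qquad
z\otimes\gamma_j\otimes v\mapsto z\gamma_j\varphi_v.
\]
Filter its source by $j$, and its target by the powers of the ideal generated
by $\fp^\perp$. By \cite{HS}, the $j$-th quotient of the latter filtration is
the Chevalley--Eilenberg complex of $\fp$ with coefficients in
$\bigwedge^j\fp^\perp\otimes X$, shifted by $j$. On the cohomology of the
$j$-th quotients our map is \eqref{eq3}, up to signs. Both filtrations are
finite, so the map is a quasi-isomorphism.
\end{proof}

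\begin{corollary}\label{cor7}
Let $K\supset\C$ be a field and $Q$ a bounded complex of projective modules
over $A'_K:=A'\otimes K$. Then multiplication gives a quasi-isomorphism of dg
algebras
\[
\End^\bullet_{A'_K}(Q)\otimes B\to C(\End^\bullet_K(Q)).
\]
\end{corollary}

\begin{proof}
The map is a homomorphism, because $A'$-linear maps are $\g$-invariant and
graded commute with $C(A')$. For an $A'_K$-module $N$ consider the analogous map
$\Hom_{A'_K}(Q,N)\otimes B\to C(\Hom_K(Q,N))$. For $Q=A'_K$ it is a
quasi-isomorphism by Proposition~\ref{prop5}, as
$\Hom_K(A'_K,N)=\Hom_\C(A',N)$. The same then holds for any projective module
$Q$, and hence for bounded complexes in both arguments.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

Consider the complex of $A$-bimodules $T:=A\otimes^L_UA$. We grade it
homologically, so $H_q(T)=\Tor^U_q(A,A)$. We write $\tau_{\geq q}T$,
$\tau_{\leq q}T$ and $\tau_{[p,q]}T$ for the truncations which keep the homology
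in the indicated degrees, and abbreviate $X\otimes^L_AM$ to $XM$. For
$A$-modules $M$ and $N$, adjunction gives
\begin{equation}\label{eq4}
\Ext^q_\g(M,N)=\Hom_{D(A)}(TM,N[q]).
\end{equation}

\subsection{The homology of $T$}\label{s4.1}

Call an $A$-bimodule {\em finite} if the adjoint action of $\g$ on it is locally
finite. Each bimodule $X$ has a largest finite subbimodule $X^{\mathrm{fin}}$.

\begin{lemma}\label{lem8}
If $X$ is finite, then the natural map $X\to(A'\otimes_AX)^{\mathrm{fin}}$ is
bijective.
\end{lemma}

\begin{proof}
Its kernel and cokernel are finite bimodules in which each element is
annihilated on the left by a power of $e$. Let $F$ be a finite dimensional
$\mathrm{ad}\,\g$-stable subspace of such a bimodule. The left annihilator of
$F$ is a nonzero $\mathrm{ad}\,\g$-stable left ideal of $A$, hence a two-sided
ideal. As $A$ is simple, $F=0$.
\end{proof}

\begin{proposition}\label{prop9}
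For each $q$ we have $H_q(T)\cong A\otimes(B^q)^*$ as $A$-bimodules.
\end{proposition}

\begin{proof}
Put $T':=A'\otimes^L_UA'$. By flatness of Ore localization,
$T'\cong A'\otimes_AT\cong T\otimes_AA'$. A cocycle of degree $q$ in $C(A')$
defines a morphism $T'\to A'[q]$ in the derived category of $A'$-bimodules. So
the elements of $B^q$ define a bimodule map
\[
\psi:H_q(T')\to A'\otimes(B^q)^*.
\]
For an injective $A'$-module $N$ we have
$\Ext^q_\g(A',N)=\Hom_{A'}(H_q(T'),N)$, and $\Hom_{A'}(\psi,N)$ is the bijection
from Proposition~\ref{prop5}. Thus $\psi$ is an isomorphism.

The bimodule $H_q(T)$ is finite. Indeed, it is the homology of the complex
$A\otimes\bigwedge\g\otimes A$, on which the diagonal adjoint action is locally
finite. By Cartan's homotopy formula, this action induces the adjoint action on
homology. Applying Lemma~\ref{lem8} to $H_q(T)$ and to $A$, we see that $\psi$
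restricts to the required isomorphism.
\end{proof}

As $B^1=0$, we get $J_{\lambda_0}/J_{\lambda_0}^2=\Tor_1^U(A,A)=0$. From now on
we use $\psi$ to identify $B^q$ with the space of bimodule maps $H_q(T)\to A$.

\subsection{The classes $b_M$}\label{s4.2}

We will see that $T$ splits in every range of degrees of length $n$, and that
an extension of a given degree depends only on one such range. For later use we
allow coefficients. Let $\Gamma$ be an algebra and let $M,N$ be
$A\otimes\Gamma^{\op}$-modules, with $M$ of projective dimension at most $n$.
For $\Gamma=\C$ this is no restriction, by (\ref{factA}). Formula \eqref{eq4}
holds with $U$ and $A$ replaced by $U\otimes\Gamma^{\op}$ and
$A\otimes\Gamma^{\op}$.

\begin{lemma}\label{lem10}
\begin{enumerate}[(i)]
\item\label{lem10.1} For each $b\in B^q$ there is a unique morphism
$\tilde b:\tau_{\geq q-n}T\to A[q]$ in the derived category of $A$-bimodules
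which induces $b$ on $H_q$.
\item\label{lem10.2} The restriction map
$\Hom(TM,N[q])\to\Hom((\tau_{\geq q-n}T)M,N[q])$ is bijective. In particular,
there is a unique $b_M\in\Ext^q_{U\otimes\Gamma^{\op}}(M,M)$ which restricts to
$\tilde b\otimes\mathrm{id}_M$.
\item\label{lem10.3} The following map is bijective:
\[
\Ext^\bullet_{A\otimes\Gamma^{\op}}(M,N)\otimes B\to
\Ext^\bullet_{U\otimes\Gamma^{\op}}(M,N),\qquad f\otimes b\mapsto f\circ b_M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Morphisms $\tau_{\geq q-n}T\to A[q]$ are the same as morphisms
$\tau_{[q-n,q]}T\to A[q]$. By Proposition~\ref{prop9}, the obstructions to
splitting $\tau_{[q-n,q]}T$ into its shifted homology bimodules lie in sums of
copies of $\HH^j(A)$ with $2\leq j\leq n+1$. They vanish by (\ref{factB}). Also
$\Hom(A[j],A[q])=\HH^{q-j}(A)=0$ for $q-n\leq j<q$. This proves
claim~\eqref{lem10.1}.

The homology of $(\tau_{\leq q-n-1}T)M$ consists of copies of $M$ in degrees
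less than $q-n$. By the assumption on $M$, this complex has no nonzero morphisms
to $N[q]$ or $N[q+1]$. Claim~\eqref{lem10.2} follows.

Let $b$ run through a homogeneous basis of $B^{q-n}\oplus\dots\oplus B^q$. Each
$\tilde b$ restricts to $\tau_{\geq q-n}T$. Together these restrictions induce
a morphism $\tau_{[q-n,q]}T\to\bigoplus_bA[\deg b]$, which is bijective on
homology. Using \eqref{lem10.2} we get
\[
\Hom(TM,N[q])\cong\Hom((\tau_{[q-n,q]}T)M,N[q])\cong
\bigoplus_b\Ext^{q-\deg b}_{A\otimes\Gamma^{\op}}(M,N).
\]
An element $f$ of the summand indexed by $b$ corresponds to $f\circ b_M$. Basis
elements of degree less than $q-n$ contribute nothing to the source of the map
in \eqref{lem10.3}, so this map is bijective.
\end{proof}

\subsection{Products}\label{s4.3}

Let $\Gamma=\C$. In view of Lemma~\ref{lem10}\eqref{lem10.3}, the next lemma
completes the proof of Theorem~\ref{thm1}.

\begin{lemma}\label{lem11}
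For $b\in B^q$, $c\in B^r$ and $f\in\Ext^p_A(M,N)$ we have
\[
b_N\circ f=(-1)^{pq}f\circ b_M\qquad\text{and}\qquad c_M\circ b_M=(cb)_M.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem10}\eqref{lem10.2}, the first equality can be checked on
$(\tau_{\geq p+q-n}T)M$. There both sides are restrictions of
$\tilde b\otimes f$, up to the Koszul sign.

Let $\delta:T\to TT=A\otimes^L_UA\otimes^L_UA$ be the morphism which inserts
the unit in the middle. Under \eqref{eq4}, the product $c_M\circ b_M$ is the
composition
\[
TM\xrightarrow{\ \delta\ }TTM\xrightarrow{\ Tb_M\ }TM[q]
\xrightarrow{\ c_M\ }M[q+r].
\]
The morphisms $b_M$ and $c_M$ factor uniquely through $(\tau_{\leq q}T)M$ and
$(\tau_{\leq r}T)M$. Put
\[
X:=(\tau_{\leq r}T)(\tau_{\leq q}T),\qquad
X':=(\tau_{[r-n,r]}T)(\tau_{[q-n,q]}T).
\]
Our composition is then induced by the bimodule morphism $T\to TT\to X$,
followed by a morphism $XM\to M[q+r]$ whose restriction to $X'M$ is
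$\tilde c\otimes\tilde b\otimes\mathrm{id}_M$.

All homology bimodules of $T$ are free on either side. Hence the cone of
$X'\to X$ has homology only in degrees less than $q+r-n$, and
$\tau_{\geq q+r-n}T\to X$ lifts to $X'$. By Lemma~\ref{lem10}\eqref{lem10.1},
the composition of this lift with $\tilde c\otimes\tilde b$ equals $\tilde w$
for some $w\in B^{q+r}$. By Lemma~\ref{lem10}\eqref{lem10.2}, we get
$c_M\circ b_M=w_M$, with $w$ independent of $M$.

To find $w$ take $M=A'$. The homology of $T'$ is free over $A'$, so an element
of $\Ext^q_\g(A',A')$ is determined by its effect on $H_q(T')$. Thus $b_{A'}$
is the class of the cocycle $b\in C(A')$. These classes multiply as in $B$, and
$b\mapsto b_{A'}$ is injective. Hence $w=cb$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s5}

By Theorem~\ref{thm1}, all objects of
$\mathcal{B}:=\mathcal{B}_{\lambda_0,\xi}$ are $A$-modules. If
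$k(\xi)=n$, then no long root vector acts bijectively on a simple object of
$\mathcal{B}$, so Corollary~\ref{cor7} does not apply to $\mathcal{B}$
directly. Instead we apply it to the generic member of a family of modules.

\subsection{The functor $\mathrm{F}$}\label{s5.1}

Choose $a\in\C^n$ with $a+(\frac12,\dots,\frac12)\in\xi+\Z^n$ such that $a_i=0$
whenever $a_i\in\Z$. Exactly $k(\xi)$ of the $a_i$ are zero. Denote by $1_\pm$
the vertex idempotents of $\Pi$, and by $\alpha\in1_+\Pi1_-$ and
$\beta\in1_-\Pi1_+$ the arrows. The element $s:=\alpha\beta+\beta\alpha$ is
central. Let $S_i$ be the local ring of $\C[s]$ at $s=a_i$ and put
$\Gamma_i:=\Pi\otimes_{\C[s]}S_i$. This algebra is hereditary, and it is a
matrix algebra over $S_i$ if $a_i\neq0$.

Define $P_i:=\bigoplus_{m\in\Z}P_{i,m}$, where $P_{i,m}=1_+\Gamma_i$ for
$m\geq0$ and $P_{i,m}=1_-\Gamma_i$ for $m<0$. Let
$x_i:P_{i,m-1}\to P_{i,m}$ and $\partial_i:P_{i,m}\to P_{i,m-1}$ be left
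multiplication by
\[
\alpha\ \text{ and }\ \beta\quad\text{if }m=0,\qquad\qquad
1\ \text{ and }\ s+m\quad\text{if }m\neq0,
\]
respectively. On $P_{i,m}$ we have $x_i\partial_i=s+m$ and
$\partial_ix_i=s+m+1$. So $P_i$ is a $(W_i,\Gamma_i)$-bimodule, where
$W_i=\C\langle x_i,\partial_i\rangle\subset W$. Note that $s+m$ is invertible
in $S_i$ for $m\neq0$.

Put $S:=\bigotimes_iS_i$, $\Gamma:=\bigotimes_i\Gamma_i$ and
$\tilde P:=\bigotimes_iP_i$. The $(W,\Gamma)$-bimodule $\tilde P$ is graded by
$m\in\Z^n$. Let $P$ be the sum of the components with
$a+m+(\frac12,\dots,\frac12)\in\xi$. This is one of the two parity components of
$\tilde P$. It is an $(A,\Gamma)$-bimodule, projective over $\Gamma$. Set
$\mathrm{F}:=P\otimes_\Gamma-$. The first part of the next lemma is essentially
known, compare \cite{BBF,GS2,MS}.

\begin{lemma}\label{lem12}
\begin{enumerate}[(i)]
\item\label{lem12.1} The functor $\mathrm{F}$ is an equivalence from the
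category of finite dimensional $\Gamma$-modules to $\mathcal{B}$. For such
modules it induces isomorphisms
$\Ext^\bullet_\Gamma(Y,Y')\cong\Ext^\bullet_A(\mathrm{F}Y,\mathrm{F}Y')$.
\item\label{lem12.2} The $A\otimes\Gamma^{\op}$-module $P$ is finitely generated
and has projective dimension at most $n$. The $S$-module
$\Ext^\bullet_{A\otimes\Gamma^{\op}}(P,P)$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\in\mathcal{B}$ consider the sum of those generalized weight spaces of
$W\otimes_AM$ on which each $x_i\partial_i$ has eigenvalue $a_i$ or $a_i-1$.
Letting the arrows of $\Gamma_i$ act as $x_i$ and $\partial_i$ makes it a
$\Gamma$-module. For $m\neq0$, the operator $x_i$ is a bijection from the
eigenvalue $a_i+m-1$ to the eigenvalue $a_i+m$. Hence this construction is
inverse to $\mathrm{F}$.

In the same way, $P_i\otimes_{\Gamma_i}-$ embeds finite dimensional
$\Gamma_i$-modules into $W_i\Mod$ as a full subcategory closed under
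extensions. Both algebras are hereditary, so this embedding preserves all
$\Ext$ groups. By the K\"unneth formula, the map
$\Ext^\bullet_\Gamma(Y,Y')\to
\Ext^\bullet_W(\tilde P\otimes_\Gamma Y,\tilde P\otimes_\Gamma Y')$
is bijective for simple $Y,Y'$, and hence for all finite dimensional ones. It
factors through the even part $\Ext^\bullet_A(\mathrm{F}Y,\mathrm{F}Y')$ of its
target. This proves claim~\eqref{lem12.1}.

For claim~\eqref{lem12.2} consider the complex
\[
0\to(W_i\otimes1_-\Gamma_i)\oplus(W_i\otimes1_+\Gamma_i)\to
(W_i\otimes1_+\Gamma_i)\oplus(W_i\otimes1_-\Gamma_i)\to P_i\to0.
\]
The generators of the middle term are sent to $1_+\in P_{i,0}$ and
$1_-\in P_{i,-1}$, and those of the left term to
$x_i\otimes1_--1\otimes\alpha$ and $\partial_i\otimes1_+-1\otimes\beta$.
Filtering $W_i$ by degree shows that the first map is injective and that
$(\C[x_i]\otimes1_+\Gamma_i)\oplus(\C[\partial_i]\otimes1_-\Gamma_i)$ is a
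complement to its image. This complement maps bijectively to $P_i$, so the
complex is a projective resolution.

Therefore $\Ext^\bullet_{W_i\otimes\Gamma_i^{\op}}(P_i,P_i)$ is computed by the
direct sum over $m\in\Z$ of the maps
\[
P_{i,m}1_+\oplus P_{i,m-1}1_-\to P_{i,m}1_-\oplus P_{i,m-1}1_+,\qquad
(u,v)\mapsto(x_iv-u\alpha,\ \partial_iu-v\beta).
\]
All four summands are free $S_i$-modules of rank one. For $m>0$, $m=0$ and
$m<0$ the matrices of these maps are
\[
\begin{pmatrix}-1&1\\s+m&-s\end{pmatrix},\qquad
\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}-s&1\\s+m&-1\end{pmatrix},
\]
respectively. The determinant is $-m$, so only $m=0$ contributes, and it
contributes one copy of $S_i$ in each of the degrees $0$ and $1$. Taking tensor
products, we see that $\tilde P$ is finitely generated, has projective dimension
at most $n$, and has an $\Ext$ algebra which is free over $S$. Claim
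\eqref{lem12.2} follows by passing to even parts.
\end{proof}

\subsection{The generic fibre}\label{s5.2}

Consider the dg algebra $E:=C(\End_\Gamma(P))$. Since $P$ is projective over
$\Gamma$, its cohomology is $\Ext^\bullet_{U\otimes\Gamma^{\op}}(P,P)$. By
Lemmata~\ref{lem10} and \ref{lem12}, this cohomology contains the class $y_P$
and is torsion free over $S$.

Let $K$ be the field of fractions of $S$. Put $\Gamma_K:=\Gamma\otimes_SK$,
$P_K:=P\otimes_SK$ and $E':=C(\End_{\Gamma_K}(P_K))$. As $P$ is finitely
generated over the noetherian algebra $U\otimes\Gamma^{\op}$, we have
\[
H^\bullet(E')=\Ext^\bullet_{U\otimes\Gamma^{\op}}(P,P_K)=
H^\bullet(E)\otimes_SK.
\]
Thus the homomorphism $E\to E'$ is injective on cohomology.

\begin{lemma}\label{lem13}
The dg algebra $E'$ is quasi-isomorphic to the graded commutative algebra
$\bigwedge(K^n)\otimes B$ with zero differential.
\end{lemma}

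\begin{proof}
The algebra $\Gamma_K$ is a matrix algebra over $K$. Hence $E'=C(\End_K(N))$,
where $N:=P_K(1_+\otimes\dots\otimes1_+)$. The weights of $N$ form a coset
$\mu+\Z\Delta\subset K^n$ and all weight spaces are one-dimensional over $K$.
All $x_i$ and $\partial_i$ act bijectively on $\tilde P\otimes_SK$. So $N$ is
an $A'_K$-module, generated by a vector of weight $\mu$.

Each weight space of $A'$ with respect to $\mathrm{ad}\,\h$ is free of rank one
over $\C[h_1,\dots,h_n]$. It follows that
$N\cong A'_K/\sum_iA'_K(h_i-\mu_i)$, and that the Koszul complex $Q$ of the
right multiplications by the $h_i-\mu_i$ is a free resolution of $N$. The $n$
contraction operators on $Q$ are anticommuting cocycles of degree one with
square zero. They define a homomorphism
$\bigwedge(K^n)\to\End^\bullet_{A'_K}(Q)$. It is a quasi-isomorphism, because
$\Hom_{A'_K}(Q,N)$ is the Koszul complex of the operators $h_i-\mu_i$ on $N$.
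By Corollary~\ref{cor7}, we obtain a quasi-isomorphism
$\bigwedge(K^n)\otimes B\to C(\End^\bullet_K(Q))$.

Finally, let $D\subset\End^\bullet_K(Q)$ consist of the maps preserving the
acyclic subcomplex $\ker(Q\to N)$. Then $C(D)$ maps quasi-isomorphically to both
$C(\End^\bullet_K(Q))$ and $E'$.
\end{proof}

\begin{lemma}\label{lem14}
There are $y_m\in E$ of degree $m(2n-2)+1$, for $m\geq1$, such that $y_1$
represents $y_P$ and
\[
dy_m+\sum_{i+j=m}y_iy_j=0.
\]
\end{lemma}

\begin{proof}
We use the following criterion from \cite[Section~1]{IM}. If a morphism of dg
Lie algebras is injective on cohomology and its target is quasi-isomorphic to
an abelian dg Lie algebra, then so is its source. By Lemma~\ref{lem13}, this
applies to $E\to E'$ with the commutator brackets. So there is an
$L_\infty$-morphism $(f_m)_{m\geq1}$ from $H^\bullet(E)$, with zero brackets, to
$E$, which induces the identity on cohomology. The class $y_P$ has odd degree.
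Put $y_m:=f_m(y_P,\dots,y_P)/m!$. The equations of an $L_\infty$-morphism read
$dy_m+\frac12\sum_{i+j=m}[y_i,y_j]=0$. As all $y_i$ are odd, these are the
required equations.
\end{proof}

\subsection{The equivalence}\label{s5.3}

Let $\Theta$ be the free algebra on generators $\eta_m$ of degree $m(2n-2)+1$,
for $m\geq 1$, with $d\eta_m=-\sum_{i+j=m}\eta_i\eta_j$. This is the cobar
resolution of the Koszul algebra $\bigwedge(y)$. In particular, the map with
$\eta_1\mapsto y$ and $\eta_m\mapsto0$ for $m>1$ is a quasi-isomorphism. The
$z_i$ are graded central in $E$, so Lemma~\ref{lem14} gives a homomorphism of
dg algebras $B_0\otimes\Theta\to E$.

Let $Y$ be the direct sum of the simple finite dimensional $\Gamma$-modules,
$Y^\bullet$ a finite projective resolution of $Y$, and $L:=\mathrm{F}Y$. The
complex $\mathrm{F}Y^\bullet$ is quasi-isomorphic to $L$. The dg algebras $E$ and
$\End^\bullet_\Gamma(Y^\bullet)$ map to
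$C(\End^\bullet_\C(\mathrm{F}Y^\bullet))$, and their images graded commute. We
obtain homomorphisms
\begin{equation}\label{eq5}
\End^\bullet_\Gamma(Y^\bullet)\otimes B\longleftarrow
\End^\bullet_\Gamma(Y^\bullet)\otimes B_0\otimes\Theta\longrightarrow
C(\End^\bullet_\C(\mathrm{F}Y^\bullet)).
\end{equation}
The left one is a quasi-isomorphism. Let us compute the right one on cohomology.

The class of $\eta_1$ goes to $y_P\otimes_\Gamma\mathrm{id}_Y$. This restricts
to $\tilde y\otimes\mathrm{id}_L$, so it equals $y_L$. The cocycle $z_i$ lies
in $C(A)$ and so defines a bimodule morphism $T\to A[4i-1]$. By
Lemma~\ref{lem10}\eqref{lem10.1}, this morphism restricts to $\tilde z_i$. Hence
the class of $z_i$ goes to $(z_i)_L$. By Lemma~\ref{lem11}, the map on
cohomology is therefore $f\otimes b\mapsto\mathrm{F}(f)\circ b_L$. It is
bijective by Lemmata~\ref{lem12}\eqref{lem12.1} and
\ref{lem10}\eqref{lem10.3}. Thus \eqref{eq5} shows that
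\begin{equation}\label{eq6}
\REnd_\g(L)\simeq\REnd_\Gamma(Y)\otimes B.
\end{equation}

Put $R:=R_{k(\xi)}$ and let $Y_0$ be the direct sum of the simple nilpotent
$R$-modules. The algebra $\Gamma$ is Morita equivalent to a localization of $R$
at central elements which act invertibly on $Y_0$, with $Y$ corresponding to
$Y_0$. Hence $\REnd_\Gamma(Y)\simeq\REnd_R(Y_0)$. Further, the inclusion of
invariant forms is a quasi-isomorphism from $H^\bullet(\so)\cong B$ to the
Chevalley--Eilenberg algebra of $\so$. So \eqref{eq6} becomes
\[
\REnd_\g(L)\simeq\REnd_{R\otimes U(\so)}(Y_0).
\]
The two triangulated categories in Theorem~\ref{thm2} are the thick
subcategories generated by $L$ and $Y_0$. By \cite{Ke}, each is equivalent to
the category of perfect modules over the dg endomorphism algebra of its
generator. This gives the required equivalence. It sends the simple summands of
$L$ to those of $Y_0$, and therefore identifies their extension closures. The
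proof of Theorem~\ref{thm2} is complete.

\section{Consequences}\label{s6}

The first corollary extends the formula $\dim\Ext^1_\g(L,L)=n$ from \cite{MS}
to all degrees.

\begin{corollary}\label{cor15}
Let $L$ be a simple cuspidal $\g$-module. Then $\REnd_\g(L)$ is formal,
$\Ext^\bullet_\g(L,L)\cong H^\bullet(\C^n\oplus\so)$ as algebras, and
\[
\sum_j\dim\Ext^j_\g(L,L)\,q^j=(1+q)^n(1+q^{2n-1})\prod_{i=1}^{n-1}(1+q^{4i-1}).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq6} with $k(\xi)=0$, and use that
$\REnd_{\C[t_1,\dots,t_n]}(\C)\simeq\bigwedge(\C^n)$.
\end{proof}

\begin{corollary}\label{cor16}
Let $M,N\in\mathcal{M}_\lambda$. The natural map
$\Ext^j_{\mathcal{M}_\lambda}(M,N)\to\Ext^j_\g(M,N)$ is injective for all $j$
and bijective for $j\leq2$. It is not surjective for $j=3$ if $M=N\neq0$.
Moreover, $\Ext^j_\g(M,N)=0$ for $j>2n^2$, and this bound is sharp.
\end{corollary}

\begin{proof}
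This follows from Theorem~\ref{thm1}, since $B^1=B^2=0$, $B^3\neq0$, and the top
degree of $B$ is $2n^2-n$. The bound is attained in Corollary~\ref{cor15}.
\end{proof}

\begin{corollary}\label{cor17}
If $L$ is the even or the odd part of the oscillator representation
$\C[x_1,\dots,x_n]$, then $\Ext^\bullet_\g(L,L)\cong H^\bullet(\so)$ as
algebras.
\end{corollary}

\begin{proof}
The $\Ext$ algebra of $\C[x_1,\dots,x_n]$ over $W$ is the de Rham cohomology of
$\C^n$. Hence $\Ext^\bullet_A(L,L)=\C$, and Theorem~\ref{thm1} applies.
\end{proof}

Finally, we show that \eqref{eq6} does not extend to arbitrary $A$-modules.

\begin{proof}[Proof of Proposition~\ref{prop3}]
For a dg algebra $D$ let $D^{\leq0}\subset D$ be the dg subalgebra spanned by
the elements of negative degree and the cocycles of degree zero. The Hochschild
cohomology $\HH^\bullet(D^{\leq0},D)$ is invariant under quasi-isomorphisms of
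dg algebras. For $D=A^{\op}\otimes B$ it equals $\HH^\bullet(A^{\op})\otimes B$,
which has dimension $2^{n+1}$ by (\ref{factB}).

Now take $D=C(\End_\C(A))$. Then $D^{\leq0}=\End_\g(A)=A^{\op}$ acts by right
multiplications. The Hochschild cohomology of $A^{\op}$ with coefficients in
$\End_\C(A)$ is $\Ext^\bullet_{A^{\op}}(A,A)$. This is $A$, placed in degree
zero and carrying the adjoint action of $\g$. That action is locally finite with
invariants $\C$. Therefore
\[
\HH^\bullet(D^{\leq0},D)=H^\bullet(\g,A)=H^\bullet(\g),
\]
which has dimension $2^n$. So the two dg algebras are not quasi-isomorphic.
\end{proof}

\end{document}
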